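\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\gSpin}{\mathbf{Spin}}
\newcommand{\gSp}{\mathbf{Sp}}

\title[Degree three invariants in types $B$, $C$, and $D$]
{A short computation of the degree three invariants for groups of types $B$, $C$, and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baek's theorem on the reductive indecomposable degree $3$ invariants of split semisimple groups of types $B$, $C$, and $D$. One argument covers the three types, and it allows factors of different types in the same group. As an application, we deduce the vanishing of the unramified degree $3$ invariants of all these groups from the known case of type $A$.
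\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group over a field $F$. A \emph{cohomological invariant} of $G$ of degree $3$ attaches to each $G$-torsor over a field $L\supseteq F$ a class in $H^{3}(L,\Q/\Z(2))$, compatibly with extensions of $L$ \cite{GMS}. We write $\Inv^{3}(G)$ for the group of these invariants. The group $\Inv^{3}(G)_{\ind}$ of \emph{indecomposable} invariants consists of the invariants that vanish on the trivial torsor, taken modulo cup products of degree $2$ invariants with elements of $F^{\times}$.

If $G$ is semisimple, then it is the derived subgroup of a split reductive group $G'$ whose center is a torus. Restriction embeds $\Inv^{3}(G')_{\ind}$ in $\Inv^{3}(G)_{\ind}$, and the image does not depend on $G'$ \cite[\S10]{MerUnr}. This image is the group $\Inv^{3}(G)_{\red}$ of \emph{reductive indecomposable} invariants.

For split simple groups, $\Inv^{3}(G)_{\ind}$ was computed in \cite{GMS}, \cite{MerSS}, \cite{BR}, and $\Inv^{3}(G)_{\red}$ in \cite{LM}. Some groups with several factors are treated in \cite{BRZ}. Merkurjev found $\Inv^{3}(G)_{\red}$ for all split semisimple groups of type $A$ \cite{MerCSA}, and Baek settled the other classical types by the following theorem \cite[Theorem 1.1]{Baek}.

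\begin{theorem}\label{main}
Let $G=(\prod_{i=1}^{m}G_{i})/\gmu$ over an arbitrary field, where each $G_{i}$ is a split simply connected simple group of rank $n_{i}$ and $\gmu$ is a central subgroup. Let $Z_{i}$ be the character group of the center of $G_{i}$, let $R$ be the kernel of $Z:=\bigoplus Z_{i}\to\gmu^{*}$, and put $R_{i}=R\cap Z_{i}$. Denote by $z_{i}$ the nonzero element of $Z_{i}$ in types $B$ and $C$, and the central character of the vector representation in type $D$.

\smallskip
\noindent$(1)$ Let $G_{i}=\gSpin_{2n_{i}+1}$, $n_{i}\geq 1$, for all $i$. Then
\[\Inv^{3}(G)_{\red}\simeq(\Z/2\Z)^{l-l_{1}-l_{2}},\]
where $l=\dim R$, $l_{1}=|\{i\mid z_{i}\in R,\ n_{i}\leq 2\}|$, and
\[l_{2}=\dim\langle z_{i}+z_{j}\in R\mid z_{i},z_{j}\notin R,\ n_{i}=n_{j}=1\rangle.\]
If all $n_{i}\geq 2$, then $\Inv^{3}(G)_{\ind}=\Inv^{3}(G)_{\red}\simeq(\Z/2\Z)^{l-l_{1}}$.

\smallskip
\noindent$(2)$ Let $G_{i}=\gSp_{2n_{i}}$, $n_{i}\geq 1$, for all $i$. Then
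\[\Inv^{3}(G)_{\red}\simeq(\Z/2\Z)^{s+l-l_{1}-l_{2}},\]
where $s=|\{i\mid n_{i}\in 4\Z\}|$, $l=\dim(R\cap\bigoplus_{4\nmid n_{i}}Z_{i})$, $l_{1}=|\{i\mid z_{i}\in R\}|$, and
\[l_{2}=\dim\langle z_{i}+z_{j}\in R\mid R_{i}=R_{j}=0,\ n_{i},n_{j}\text{ odd}\,\rangle.\]
If all $n_{i}$ are even, then $\Inv^{3}(G)_{\ind}=\Inv^{3}(G)_{\red}\simeq(\Z/2\Z)^{s+l-l_{1}}$.

\smallskip
\noindent$(3)$ Let $G_{i}=\gSpin_{2n_{i}}$, $n_{i}\geq 3$, for all $i$. Then
\[\Inv^{3}(G)_{\red}\simeq(\Z/2\Z)^{s_{1}+s_{2}+l-l_{1}-l_{2}},\]
where $l_{2}$ is given by the same formula as in $(2)$ and
\begin{align*}
s_{1}&=|\{i\mid R_{i}=Z_{i},\ n_{i}\neq 3\}|,\\
s_{2}&=|\{i\mid n_{i}\in 4\Z,\ R_{i}=0\}|+|\{i\mid n_{i}\in 4\Z,\ n_{i}\geq 6,\ R_{i}\neq 0,\ z_{i}\notin R_{i}\}|,\\
l&=\dim\Big(R\cap\bigoplus_{4\nmid n_{i},\,R_{i}\neq Z_{i}}\langle z_{i}\rangle\Big),\qquad
l_{1}=|\{i\mid n_{i}\notin 4\Z,\ R_{i}=\langle z_{i}\rangle\}|.
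\end{align*}
\end{theorem}

The purpose of this paper is to give a simpler proof. We start from the same two general results as \cite{Baek}: Merkurjev's isomorphism $\Inv^{3}(G)_{\ind}\simeq Q(G)/\Dec(G)$, and the criterion of Laackman and Merkurjev for an element of this quotient to be reductive. In \cite{Baek}, the group $Q(G)$ is found type by type. One solves the equations defining $R$, builds a basis of the character lattice, and expands the Killing forms in that basis. This gives systems of congruences, which are then combined with the criterion. The group $\Dec(G)$ takes three further computations.

We do not compute $Q(G)$, and we choose no basis or equations. Instead we apply the criterion first. The forms that satisfy it are \emph{linear} modulo $\Z$ on the cocharacter lattice (Lemma \ref{linear}), so their integrality amounts to a single relation in $Z/R$. The decomposable forms must satisfy this relation too. Together with one divisibility estimate, this determines $\Dec(G)$, and no earlier computation for simple groups is needed. The result is one formula (Theorem \ref{uniform}), valid for any mixture of the types $B$, $C$, $D$. Theorem \ref{main} follows from it by counting dimensions.

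Some ingredients come from earlier work. Integrality of a form is tested on cocharacters in \cite{BR}, for simple groups. The use of sign changes to bound Chern classes goes back to \cite[Part II, \S\S13--15]{GMS} and appears also in \cite[\S4]{Baek}. When all factors have the same type, our generators of $\Dec(G)$ are those found in \cite[\S4]{Baek}.

The same computation gives a short proof of the second theorem of \cite{Baek}. Let $\Inv^{3}_{\nr}(G)$ be the group of \emph{unramified} invariants, that is, of invariants all of whose values have zero residue at every discrete valuation trivial on $F$. It is isomorphic to the unramified cohomology $H^{3}_{\nr}(F(BG))$ of the classifying space \cite[Proposition 4.1]{MerUnr}, which is an obstruction to retract rationality. Over an algebraically closed field of characteristic $0$, this group vanishes for simple groups \cite{MerUnr}, for semisimple groups of type $A$ \cite{MerA}, and for those of one of the types $B$, $C$, $D$ \cite[Theorem 1.2]{Baek}. Exceptional types and the mixed type $(D_{6}\times A_{1})^{n}$ are treated in \cite{BaekE}.

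\begin{theorem}\label{unram}
Let $G$ be a semisimple group over an algebraically closed field $F$ of characteristic $0$. If each simple factor of $G$ has type $B$, $C$, or $D$, then $\Inv^{3}_{\nr}(G)=H^{3}_{\nr}(F(BG))=0$.
\end{theorem}

As in \cite{Baek}, the proof of Theorem \ref{unram} relies on \cite{MerA}. We reach type $A$ by restricting to a subgroup of maximal rank, a device applied to $E_{7}$ in \cite{BaekE}. The explicit formulas for the invariants in \cite[\S6]{Baek} are not needed, and we do not rederive them.

Section \ref{prelim} states the two general results and fixes notation. We find the reductive forms in Section \ref{secQ} and the decomposable forms in Section \ref{secDec}. Theorem \ref{main} is deduced in Section \ref{secRed}, and Theorem \ref{unram} in Section \ref{secUnr}.

\section{Invariants of degree $3$ and root data}\label{prelim}

\subsection{Quadratic forms and invariants}
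Let $G=(\prod_{i=1}^{m}G_{i})/\gmu$ be a split semisimple group with split maximal torus $T$ and Weyl group $W$. We write $T^{*}$ and $T_{*}$ for the lattices of characters and cocharacters, and $\Lambda=\bigoplus\Lambda_{i}$ for the weight lattice. The group $Z$ is the quotient of $\Lambda$ by the root lattice, and $T^{*}$ is the preimage of $R$. For $z\in Z$ and $y\in T_{*}$ the value $z(y)\in\Q/\Z$ is well defined, and by duality
\begin{equation}\label{duality}
R=\{z\in Z\mid z(y)=0\text{ for all }y\in T_{*}\}.
\end{equation}

The $W$-invariant quadratic forms on $T_{*}\otimes\Q$ have a basis $q_{1},\ldots,q_{m}$, where $q_{i}$ is the Killing form of $G_{i}$ normalized to take the value $1$ on short coroots. The group $Q(G)=S^{2}(T^{*})^{W}$ consists of the forms $\sum d_{i}q_{i}$, $d_{i}\in\Z$, that take integer values on $T_{*}$. Its subgroup $\Dec(G)$ is generated by the forms
\[c(\lambda)=\tfrac{1}{2}\sum_{\chi\in W\lambda}\chi^{2},\qquad\lambda\in T^{*},\]
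which are, up to sign, the second Chern classes of the orbit sums. The proof of Theorem \ref{main} uses only the following two facts about invariants. They hold for every split semisimple group over any field.

\begin{theorem}\label{input}
$(1)$ \cite[Theorem 3.9]{MerSS} There is a canonical isomorphism
\[\Inv^{3}(G)_{\ind}\simeq Q(G)/\Dec(G).\]

\noindent$(2)$ \cite[Proposition 7.1]{LM} The class of $q\in Q(G)$ belongs to $\Inv^{3}(G)_{\red}$ if and only if
\begin{equation}\label{criterion}
q(\alpha^{\vee})\,w_{\alpha}\in T^{*}\quad\text{for every simple root }\alpha,
\end{equation}
where $\alpha^{\vee}$ is the coroot and $w_{\alpha}$ is the fundamental weight attached to $\alpha$.
\end{theorem}

Let $Q(G)_{\red}$ be the preimage of $\Inv^{3}(G)_{\red}$ in $Q(G)$. In particular, it contains $\Dec(G)$.

\subsection{Coordinates}
From now on each $G_{i}$ has type $B_{n_{i}}$ with $n_{i}\geq 3$, type $C_{n_{i}}$ with $n_{i}\geq 1$, or type $D_{n_{i}}$ with $n_{i}\geq 3$. The type may vary with $i$. Thus \emph{the groups $\gSpin_{3}=\gSp_{2}$ and $\gSpin_{5}=\gSp_{4}$ are counted as type $C$.}

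We use the standard coordinates $x_{i,1},\ldots,x_{i,n_{i}}$ of \cite{Bou}. The roots of $G_{i}$ are $\pm x_{i,k}\pm x_{i,k'}$ for $k\neq k'$, together with $\pm x_{i,k}$ in type $B$ and $\pm 2x_{i,k}$ in type $C$. Put
\[\sigma_{i}=x_{i,1}^{2}+\cdots+x_{i,n_{i}}^{2}.\]
Then $q_{i}=\sigma_{i}$ in type $C$, and $q_{i}=\frac12\sigma_{i}$ in types $B$ and $D$.

The lattice $\Lambda_{i}$ consists of the \emph{integral} weights, with all coordinates in $\Z$, and, in types $B$ and $D$, of the \emph{half-integral} weights, with all coordinates in $\frac12+\Z$. The element $z_{i}$ has order $2$. In type $B$ it is the class of $\frac12\sum_{k}x_{i,k}$. In types $C$ and $D$ it is the common class of the $x_{i,k}$. In type $D$ the group $Z_{i}$ has order $4$ and is cyclic exactly when $n_{i}$ is odd. Its two elements outside $\langle z_{i}\rangle$ are the classes of the half-spin weights $\frac12(x_{i,1}+\cdots+x_{i,n_{i}-1}\pm x_{i,n_{i}})$.

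\section{The group $Q(G)_{\red}$ for groups of types $B$, $C$, $D$}\label{secQ}

Let $O$ be the set of $i$ such that $G_{i}$ has type $C$ or $D$, $n_{i}$ is odd, and $z_{i}\notin R$. As $Z_{i}$ is cyclic for odd $n_{i}$, the last condition is equivalent to $R_{i}=0$. Set
\[
p_{i}=\begin{cases}
\frac12\sigma_{i}&\text{in type $B$, and in type $D$ if }R_{i}=Z_{i},\\
2\sigma_{i}&\text{if }i\in O,\\
\sigma_{i}&\text{otherwise,}
\end{cases}
\]
and
\[
\zeta_{i}=\begin{cases}
0&\text{in types $C$ and $D$ if }n_{i}\in 4\Z,\\
z_{i}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{linear}
For every $y\in T_{*}$ we have $p_{i}(y)\equiv\zeta_{i}(y)\pmod{\Z}$.
\end{lemma}

\begin{proof}
Put $t_{k}=x_{i,k}(y)$. Roots take integer values on $y$, so the $t_{k}$ lie either all in $\Z$ or all in $\frac12+\Z$, and the second case does not occur in type $B$.

Let the $t_{k}$ be integers. Then $\frac12\sigma_{i}(y)\equiv\frac12\sum t_{k}$, which is the claim in type $B$. In types $C$ and $D$ we have $\zeta_{i}(y)=0$ and $\sigma_{i}(y)\in\Z$, so only type $D$ with $R_{i}=Z_{i}$ remains. There $\frac12\sum_{k}x_{i,k}\in T^{*}$, so $\frac12\sum t_{k}\in\Z$.

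Let the $t_{k}$ lie in $\frac12+\Z$. Then $\sigma_{i}(y)\equiv n_{i}/4$ and $z_{i}(y)=\frac12$, so $z_{i}\notin R$. Hence $p_{i}=2\sigma_{i}$ for odd $n_{i}$ and $p_{i}=\sigma_{i}$ for even $n_{i}$. Therefore $p_{i}(y)\equiv 0$ if $n_{i}\in 4\Z$, and $p_{i}(y)\equiv\frac12$ otherwise.
\end{proof}

\begin{proposition}\label{Qred}
A form $q=\sum d_{i}q_{i}$ with $d_{i}\in\Z$ satisfies \eqref{criterion} if and only if $q\in\bigoplus\Z p_{i}$. Moreover,
\[Q(G)_{\red}=\Big\{\sum a_{i}p_{i}\ \Big|\ a_{i}\in\Z,\ \sum a_{i}\zeta_{i}\in R\Big\}.\]
\end{proposition}

\begin{proof}
Consider \eqref{criterion} for the simple roots of $G_{i}$. In types $B$ and $C$ we have $2\Lambda_{i}\subseteq T^{*}$, so only the long simple roots matter, and for these $q(\alpha^{\vee})=d_{i}$. In type $B$ their fundamental weights lie in the root lattice, so there is no condition. In type $C$ the only such weight is $\sum_{k}x_{i,k}$, so the condition is $d_{i}n_{i}z_{i}\in R$; that is, $d_{i}$ must be even if $i\in O$. In type $D$ the condition is $d_{i}Z_{i}\subseteq R_{i}$, and the exponent of $Z_{i}/R_{i}$ is $1$ if $R_{i}=Z_{i}$, is $4$ if $i\in O$, and is $2$ otherwise. In each case the condition says that $d_{i}q_{i}\in\Z p_{i}$.

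By Lemma \ref{linear} and \eqref{duality}, the form $\sum a_{i}p_{i}$ takes integer values on $T_{*}$ if and only if $\sum a_{i}\zeta_{i}\in R$. The second statement now follows from Theorem \ref{input}(2).
\end{proof}

\section{The subgroup $\Dec(G)$ for groups of types $B$, $C$, $D$}\label{secDec}

Let $K$ be the set of $i$ for which one of the following holds:
\begin{itemize}
\item[(a)] $G_{i}$ has type $C$ or $D$, and $R_{i}=\langle z_{i}\rangle$;
\item[(b)] $G_{i}$ has type $D_{3}$, and $R_{i}=Z_{i}$;
\item[(c)] $G_{i}$ has type $D_{4}$, and $|R_{i}|=2$.
\end{itemize}
The sets $K$ and $O$ are disjoint, and every index of type $D_{3}$ lies in one of them.

\begin{proposition}\label{Dec}
The group $\Dec(G)$ is generated by the forms
\[2p_{i}\ \ (1\leq i\leq m),\qquad p_{i}\ \ (i\in K),\qquad p_{i}+p_{j}\ \ (i,j\in O,\ i\neq j,\ z_{i}+z_{j}\in R).\]
\end{proposition}

\begin{proof}
Let $P$ be the group generated by these forms. For a weight $\lambda=\sum\lambda_{i}$, $\lambda_{i}\in\Lambda_{i}$, the form $c(\lambda)$ is $W$-invariant. Comparing coefficients of $x_{i,1}^{2}$, we get
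\begin{equation}\label{coeff}
c(\lambda)=\sum N_{i}\sigma_{i},\qquad N_{i}=\tfrac12\sum_{\chi\in W\lambda}\chi_{i,1}^{2},
\end{equation}
where $\chi_{i,1}$ is the coefficient of $x_{i,1}$ in $\chi$. In particular, for $a\in\Z$, $i\neq j$, and a half-spin weight $\omega_{i}$,
\begin{align*}
c(ax_{i,k})&=a^{2}\sigma_{i},& c(x_{i,1}+x_{i,2})&=2(n_{i}-1)\sigma_{i},\\
c(\omega_{i})&=2^{n_{i}-4}\sigma_{i},& c(x_{i,1}+x_{j,1})&=2n_{j}\sigma_{i}+2n_{i}\sigma_{j}.
\end{align*}
By the first row, $\Dec(G)$ always contains $4\sigma_{i}$. It contains $2\sigma_{i}$ if $n_{i}$ is even, and $\sigma_{i}$ if $x_{i,1}\in T^{*}$. This gives all the $2p_{i}$, and $p_{i}$ in case (a). For the other $i\in K$, the lattice $T^{*}$ contains a half-spin weight $\omega_{i}$, and $c(\omega_{i})=p_{i}$. If $i,j\in O$ and $z_{i}+z_{j}\in R$, then $x_{i,1}+x_{j,1}\in T^{*}$ gives $n_{j}p_{i}+n_{i}p_{j}$, with $n_{i},n_{j}$ odd. Thus $P\subseteq\Dec(G)$.

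Conversely, let $\lambda\in T^{*}$. Since $c(\lambda)\in Q(G)_{\red}$, Proposition \ref{Qred} gives $c(\lambda)=\sum a_{i}p_{i}$ with $a_{i}\in\Z$. Hence
\[c(\lambda)\equiv\sum_{i\in J}p_{i}\pmod{P},\qquad\text{where }J=\{i\notin K\mid a_{i}\text{ is odd}\}.\]
Note that $\lambda_{i}\neq 0$ for $i\in J$. We claim that $J\subseteq O$ and $|J|\leq 2$. The proposition follows from this claim. Indeed, $\sum_{i\in J}p_{i}$ lies in $\Dec(G)\subseteq Q(G)_{\red}$, so $\sum_{i\in J}z_{i}\in R$ by Proposition \ref{Qred}. As $z_{i}\notin R$ for $i\in O$, either $J=\emptyset$, or $J=\{i,j\}$ with $i\neq j$ and $z_{i}+z_{j}\in R$. In both cases $c(\lambda)\in P$.

To prove the claim, consider the normal subgroup of $W$ consisting of sign changes of the coordinates. Its orbits on $W\lambda$ all have the same size $2^{h}$, where $h=\sum h_{i}$. Here $h_{i}$ is the number of nonzero coordinates of $\lambda_{i}$, except that $h_{i}=n_{i}-1$ in type $D$ if no coordinate is zero. Since $\chi_{i,1}^{2}$ is constant on each of these orbits, \eqref{coeff} gives
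\begin{equation}\label{estimate}
N_{i}\in\begin{cases}2^{h-1}\Z&\text{if $\lambda_{i}$ is integral,}\\ 2^{h-3}\Z&\text{if $\lambda_{i}$ is half-integral.}\end{cases}
\end{equation}

Suppose that $i\in J\setminus O$. Then $G_{i}$ is not of type $D_{3}$, so $h_{i}\geq 3$ if $\lambda_{i}$ is half-integral; and $h_{i}\geq 1$ in any case. By \eqref{estimate}, $N_{i}$ is an integer. Since $a_{i}$ is odd, this excludes $p_{i}=\frac12\sigma_{i}$. So $p_{i}=\sigma_{i}$, the type is $C$ or $D$, $|R_{i}|\leq 2$, and $N_{i}=a_{i}$ is odd. Now \eqref{estimate} leaves two possibilities.
\begin{itemize}
\item $\lambda_{i}$ is integral and $h=1$. Then $\lambda=ax_{i,k}$ with $a^{2}=N_{i}$ odd, so $z_{i}\in R$ and (a) holds.
\item $\lambda_{i}$ is half-integral and $h=3$. Then the type is $D_{4}$ and $\lambda=\lambda_{i}$, so $R_{i}\neq 0$ and (c) holds.
\end{itemize}
Both contradict $i\notin K$. Hence $J\subseteq O$, and $N_{i}=2a_{i}\notin 4\Z$ for all $i\in J$.

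Finally, suppose that $|J|\geq 3$. Then $h\geq 3$, so by \eqref{estimate} each $\lambda_{i}$ with $i\in J$ is half-integral and has $h_{i}\geq 2$. But then $h\geq 6$, and \eqref{estimate} gives $N_{i}\in 8\Z$, a contradiction.
\end{proof}

\section{Reductive invariants for groups of types $B$, $C$, $D$}\label{secRed}

Let $\bar e_{1},\ldots,\bar e_{m}$ be the standard basis of $(\Z/2\Z)^{m}$. Consider the subspaces
\[V=\Big\{\sum a_{i}\bar e_{i}\ \Big|\ \sum a_{i}\zeta_{i}\in R\Big\},\qquad U=\langle\bar e_{i}+\bar e_{j}\mid i,j\in O,\ z_{i}+z_{j}\in R\rangle.\]

\begin{theorem}\label{uniform}
Let $G$ be a split semisimple group over a field, each of whose simple factors has type $B$, $C$, or $D$. Then
\[\Inv^{3}(G)_{\red}\simeq V\big/\big(\langle\bar e_{i}\mid i\in K\rangle\oplus U\big)\simeq(\Z/2\Z)^{\dim V-|K|-\dim U}.\]
If no factor has type $D$ and $O=\emptyset$, then $\Inv^{3}(G)_{\ind}=\Inv^{3}(G)_{\red}$.
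\end{theorem}

\begin{proof}
For the first statement, reduce the groups in Propositions \ref{Qred} and \ref{Dec} modulo $\bigoplus 2\Z p_{i}$. Under the assumptions of the second statement, $p_{i}=q_{i}$ for all $i$. So every element of $Q(G)$ satisfies \eqref{criterion}, by Proposition \ref{Qred}.
\end{proof}

We now read off the three parts of Theorem \ref{main}.

\subsection{Type $B$}
Let $G_{i}=\gSpin_{2n_{i}+1}$, and recall that the factors of rank $1$ and $2$ count as type $C$. We have $\zeta_{i}=z_{i}$ for all $i$, so $\dim V=l$. Further, $K=\{i\mid n_{i}\leq 2,\ z_{i}\in R\}$ and $O=\{i\mid n_{i}=1,\ z_{i}\notin R\}$, so $|K|=l_{1}$ and $\dim U=l_{2}$. If all $n_{i}\geq 2$, then $O=\emptyset$. This proves part (1).

\subsection{Type $C$}
Let $G_{i}=\gSp_{2n_{i}}$. The $s$ coordinates with $n_{i}\in 4\Z$ are unconstrained in $V$, so $\dim V=s+l$. Further, $K=\{i\mid z_{i}\in R\}$, so $|K|=l_{1}$, and $\dim U=l_{2}$. If all $n_{i}$ are even, then $O=\emptyset$. This proves part (2).

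\subsection{Type $D$}
Let $G_{i}=\gSpin_{2n_{i}}$, and put $S=\{i\mid n_{i}\in 4\Z\text{ or }R_{i}=Z_{i}\}$. As $\zeta_{i}\in R$ for $i\in S$, we have $\dim V=|S|+l$. The set $S\setminus K$ consists of the $s_{1}$ indices with $R_{i}=Z_{i}$ and $n_{i}\neq 3$, and of the $s_{2}$ indices with $n_{i}\in 4\Z$ and $z_{i}\notin R$ that do not satisfy (c). The set $K\setminus S$ consists of the $l_{1}$ indices with $n_{i}\notin 4\Z$ and $R_{i}=\langle z_{i}\rangle$. Therefore
\[\dim V-|K|=l+|S\setminus K|-|K\setminus S|=s_{1}+s_{2}+l-l_{1}.\]
Since $\dim U=l_{2}$, this proves part (3), and the proof of Theorem \ref{main} is complete.\qed

\section{Unramified invariants for groups of types $B$, $C$, $D$}\label{secUnr}

In this section $F$ is algebraically closed of characteristic $0$. We choose a closed subsystem $\Psi_{i}$ of full rank in the root system of each $G_{i}$. Write $n=n_{i}$ and $x_{k}=x_{i,k}$. In type $C$, take the roots $\pm 2x_{k}$. In types $B$ and $D$, take the roots $\pm x_{2k-1}\pm x_{2k}$ with $2k\leq n$. If $n$ is odd, add $\pm x_{n}$ in type $B$, and add $\pm x_{n-2}\pm x_{n}$ and $\pm x_{n-1}\pm x_{n}$ in type $D$.

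Let $H\subseteq G$ be the semisimple subgroup with maximal torus $T$ and root system $\bigcup\Psi_{i}$. All its components have type $C_{1}=A_{1}$ or $D_{3}=A_{3}$. So $H$ is of type $A$, and Proposition \ref{Dec} also applies to it.

\begin{proposition}\label{inject}
The restriction map $\Inv^{3}(G)_{\red}\to\Inv^{3}(H)_{\ind}$ is injective.
\end{proposition}

\begin{proof}
The isomorphism of Theorem \ref{input}(1) is functorial \cite[Remark 3.10]{MerSS}, so the restriction map is induced by the inclusions $Q(G)\subseteq Q(H)$ and $\Dec(G)\subseteq\Dec(H)$. Let $q=\sum d_{i}q_{i}\in Q(G)_{\red}\cap\Dec(H)$. By Propositions \ref{Qred} and \ref{Dec}, after changing $q$ by an element of $\Dec(G)$ we may assume that
\[q=\sum_{i\in J}p_{i},\qquad J\cap K=\emptyset,\qquad z_{i}+z_{j}\notin R\ \text{ for distinct }i,j\in J\cap O.\]
We show that $J=\emptyset$.

For a component $\gamma$ of the root system of $H$, let $u_{\gamma}$ be one of its standard coordinates: half a root if $\gamma$ has type $C_{1}$, and $x_{i,n_{i}}$ if $\gamma\subseteq\Psi_{i}$ has type $D_{3}$. Let $p_{\gamma}$ be the forms of Section \ref{secQ} for the group $H$. By Proposition \ref{Dec} for $H$, we have $q=\sum b_{\gamma}p_{\gamma}$ with $b_{\gamma}\in\Z$, and
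\begin{equation}\label{parity}
\sum_{\gamma:\ u_{\gamma}\in u+T^{*}}b_{\gamma}\ \text{ is even for every }u\in(T^{*}\otimes\Q)\setminus T^{*},
\end{equation}
because each generator of $\Dec(H)$ has this property. If $\gamma\subseteq\Psi_{i}$ consists of long roots of $G_{i}$, then $q_{i}$ restricts to the normalized Killing form of $\gamma$. If moreover $u_{\gamma}\notin T^{*}$, then $b_{\gamma}=d_{i}/2$ for $\gamma$ of type $C_{1}$, and $b_{\gamma}=d_{i}/4$ for $\gamma$ of type $D_{3}$.

Suppose that $i\in J\setminus O$, so that $G_{i}$ is not of type $D_{3}$. Then $\Psi_{i}$ has a component $\gamma$ of type $C_{1}$ with $u_{\gamma}=x_{i,1}$ in type $C$, and $u_{\gamma}=\frac12(x_{i,1}+x_{i,2})$ in types $B$ and $D$. We have $u_{\gamma}\notin T^{*}$, in the first case because $i\notin K$, and in the second because $u_{\gamma}\notin\Lambda_{i}$. So $d_{i}=2b_{\gamma}$ is even. As $d_{i}q_{i}=p_{i}$ and $i\notin O$, it follows that $G_{i}$ has type $D$, $R_{i}\neq Z_{i}$, and $b_{\gamma}=1$.

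By \eqref{parity} there is a component $\delta\neq\gamma$ with $u_{\gamma}-u_{\delta}\in T^{*}$. Since $u_{\gamma}\notin\Lambda_{i}$, we must have $\delta\subseteq\Psi_{i}$. The difference $u_{\gamma}-u_{\delta}$ is then a weight only if it equals $x_{i,1}$ or $x_{i,2}$, or if $n_{i}=4$ and it equals $\frac12(x_{i,1}+x_{i,2}\pm x_{i,3}\pm x_{i,4})$. So (a) or (c) holds, contrary to $i\notin K$. Hence $J\subseteq O$.

Now suppose that $i\in J$, and apply \eqref{parity} to $u=x_{i,1}$. If $\gamma\subseteq\Psi_{j}$ contributes a nonzero term, then $j\in J$ and $u_{\gamma}\in\Lambda$, so $u_{\gamma}=\pm x_{j,k}$ for some $k$. It follows that $z_{i}+z_{j}\in R$, and so $j=i$. In type $C$ we have $d_{i}=2$, and the sum has $n_{i}$ nonzero terms, all equal to $1$. In type $D$ we have $d_{i}=4$, and the sum has one nonzero term, equal to $1$. In both cases the sum is odd, a contradiction.
\end{proof}

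\begin{proof}[Proof of Theorem \ref{unram}]
Since $F$ is algebraically closed, constant and decomposable invariants vanish. Thus $\Inv^{3}(G)=\Inv^{3}(G)_{\ind}$, and likewise for $H$. An unramified invariant of $G$ lies in $\Inv^{3}(G)_{\red}$, because $BG$ is stably birational to $BG'$ for $G'$ as in the introduction (\cite{MerUnr}; see also \cite[\S1]{BaekE}). Its restriction to $H$ is unramified by definition. By \cite{MerA}, a semisimple group over $F$ whose components all have type $A$ has no nonzero unramified invariant of degree $3$. So the restriction is zero, and the invariant is zero by Proposition \ref{inject}.
\end{proof}

\end{document}
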